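\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb L}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The first-order trace formula\\ without Birkhoff regularity}
\author{Claude}
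\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all two-point boundary conditions under which the first-order regularized trace of an ordinary differential operator has bounded partial sums for all summable coefficients, and we compute the trace for these conditions. They include the Birkhoff regular conditions, all separated conditions, and all systems in which more than half of the conditions involve only one and the same endpoint. For every system outside this class the trace diverges generically.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Historical remarks}

Let $n\ge2$, and let $\LL$ be the operator on $[0,1]$ given by the expression
\begin{equation}\label{op}
(-i)^nD^n+\sum_{k=0}^{n-2}p_k(x)D^k,\qquad p_k\in L^1(0,1),
\end{equation}
and by $n$ linearly independent boundary conditions
\begin{equation}\label{bc}
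P_j(D)y(0)+Q_j(D)y(1)=0,\qquad j=0,\dots,n-1.
\end{equation}
Here $D=d/dx$, the polynomials $P_j$, $Q_j$ have degrees less than $n$, and all the data are complex. Any other segment is reduced to $[0,1]$ by a linear change of variable. We leave aside the Cauchy conditions (all $P_j$ or all $Q_j$ vanish), for which the spectrum is empty.

Let $\QQ$ be multiplication by $q\in L^1(0,1)$, and put $\bar q=\int_0^1q$. If the spectra of $\LL$ and $\LL+\QQ$ are discrete, we denote their points by $\lambda_N$ and $\mu_N$, ordered by modulus and repeated according to algebraic multiplicity. The first-order regularized trace is the series
\begin{equation}\label{series}
\sum_N\big(\mu_N-\lambda_N-\bar q\big).
\end{equation}

Gelfand and Levitan \cite{GL} summed this series for a Sturm--Liouville operator; the subsequent development is surveyed in \cite{SP}. Shevchenko \cite{Sh} treated Birkhoff regular conditions of any order for $p_k=0$ and smooth $q$. Nazarov, Stolyarov and Zatitskiy \cite{NSZ} proved the formula for Birkhoff regular conditions, arbitrary summable $p_k$, and every $q\in L^1$ such that
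\begin{equation}\label{psi}
\psi_0(x)=\frac1x\int_0^xq\quad\text{and}\quad\psi_1(x)=\frac1{1-x}\int_x^1q\quad\text{have bounded variation on }(0,1).
\end{equation}
Savchuk and Shkalikov \cite{SS} considered singular potentials for $n=2$, and Galkovskii and Nazarov \cite{GN1,GN2} extended the theorem of \cite{NSZ} to perturbations by measures. The papers \cite{GN1,GN2} also assume Birkhoff regularity.

This assumption excludes problems as simple as $n=3$, $y(0)=y'(0)=y(1)=0$. Eigenfunction expansions and completeness for such irregular separated conditions were studied by Khromov \cite{Kh} and Shkalikov \cite{Shk}. The Green function of these problems grows exponentially in $|\lambda|^{1/n}$, so the resolvent estimates behind \cite{NSZ,GN1,GN2} fail. The method of Lidskii and Sadovnichii \cite{LS} does not use the resolvent, but it starts from a long asymptotic expansion of the characteristic determinant and therefore needs smooth coefficients. Makin \cite{Ma} found a trace formula for one family of irregular second order problems.

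We keep the assumptions of \cite{NSZ} on $p_k$ and $q$, and determine exactly how far the assumption on the boundary conditions can be relaxed. Perturbations by measures are not considered here.

Our classification uses the maximal minors of the matrix of boundary conditions, as does that of Lang and Locker \cite{LL} for $-D^2$. The analysis uses exterior powers of the fundamental matrix, a device familiar from scattering theory \cite{BDT}. Two ideas come from \cite{NSZ}: the splitting $q=\psi_0+x\psi_0'$, and the control of errors by a function whose integrals over large circles are bounded.

\subsection{Statement of the problem and main results}

As in the proofs of \cite{NSZ}, we sum (\ref{series}) over expanding discs. A sequence $R_l\to\infty$ is \emph{separated} from the spectrum of $\LL$ if the distance from $R_l$ to the set $\{|\lambda_N|^{1/n}\}$ has a positive lower limit. Put
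$$
\cS_R(q)=\sum_{|\mu_N|<R^n}(\mu_N-\bar q)-\sum_{|\lambda_N|<R^n}\lambda_N .
$$
By $\LL_0$ we denote the operator $\LL$ with all $p_k=0$.

Write $P_j(t)=\sum_kA_{jk}t^k$ and $Q_j(t)=\sum_kB_{jk}t^k$, where $0\le k\le n-1$. Give the weight $k$ to the $k$-th column of $A$ and to the $k$-th column of $B$. A \emph{basis} is a set of $n$ linearly independent columns of the matrix $(A,B)$. Its \emph{level} is the number of columns taken from $B$, and its weight is the sum of the weights of its columns. A level $r$ is \emph{admissible} if there is a basis of this level. In that case $d(r)$ is the largest weight of such a basis; otherwise $d(r)=-\infty$. The admissible levels nearest to $n/2$ are called \emph{leading}. By Lemma~\ref{conc} below, either there is one leading level, or $n$ is odd and the leading levels are $(n\pm1)/2$.

Let $\rho=e^{2\pi i/n}$, and let $\Theta_r(s,t)$ be the determinant whose $j$-th row is
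$$
\big(P_j(is),\ P_j(is\rho),\ \dots,\ P_j(is\rho^{n-r-1}),\ Q_j(it\rho^{n-r}),\ \dots,\ Q_j(it\rho^{n-1})\big).
$$
By the Cauchy--Binet formula its total degree is at most $d(r)$. We call an admissible level $r$ \emph{nondegenerate} if $\deg\Theta_r(z,z)=d(r)$, and \emph{degenerate} otherwise. These notions do not change if (\ref{bc}) is replaced by an equivalent system.

\begin{defn}
The conditions (\ref{bc}) are \emph{quasi-regular} if
\begin{itemize}
\item[(i)] the leading levels are nondegenerate;
\item[(ii)] in the case where $n=2\nu$ and the level $\nu$ is admissible, each degenerate level $r=\nu\pm1$ satisfies $d(r)\le d(\nu)+1$.
\end{itemize}
If equality occurs in (ii), the level $r$ and the conditions themselves are called \emph{exceptional}.
\end{defn}

Requirement (ii) is void for odd $n$ and for $n=2$. For quasi-regular conditions we put
\begin{equation}\label{const}
\begin{aligned}
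\fc_0&=\frac1n\Big\langle\lim_{z\to\infty}\frac{z\,\partial_s\Theta_\nu(z,z)}{\Theta_\nu(z,z)}-\frac{(n-\nu)(n-1)}2\Big\rangle,\\
\fc_1&=\frac1n\Big\langle\lim_{z\to\infty}\frac{z\,\partial_t\Theta_\nu(z,z)}{\Theta_\nu(z,z)}-\frac{\nu(n-1)}2\Big\rangle,
\end{aligned}
\end{equation}
where $\langle\cdot\rangle$ is the arithmetic mean over the leading levels $\nu$.

\begin{theorem}\label{main}
Let the conditions \eqref{bc} be quasi-regular. Then $\LL$ has discrete spectrum for all summable $p_k$, and the number of points $|\lambda_N|^{1/n}$ in an interval of length one is bounded. A sequence $R_l$ is separated from the spectrum of $\LL$ if and only if it is separated from that of $\LL_0$.

Let $R_l$ be such a sequence, let $q\in L^1$ satisfy \eqref{psi}, and put $q_0=\psi_0(0+)-\bar q$, $q_1=\psi_1(1-)-\bar q$. Then $\cS_{R_l}(q)$ is a partial sum of \eqref{series} for large $l$. If the conditions are not exceptional, then
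\begin{equation}\label{trace}
\cS(q):=\lim_{l\to\infty}\cS_{R_l}(q)=\fc_0q_0+\fc_1q_1 .
\end{equation}
If they are exceptional, then
\begin{equation}\label{traceex}
\cS_{R_l}(q)=\fc_0q_0+\fc_1q_1+\vartheta(R_l)(q_0-q_1)+o(1).
\end{equation}
Here $\vartheta$ is the $2\pi$-periodic step function \eqref{theta}; it depends only on \eqref{bc} and takes at most two values. In both cases
\begin{equation}\label{sumrule}
\fc_0+\fc_1=\frac{\langle d(\nu)\rangle}n-\frac{n-1}2 .
\end{equation}
\end{theorem}

\begin{remark}
Let (\ref{bc}) be normalized, with orders $d_j$. Then $d(r)\le\sum d_j$ for all $r$, and Birkhoff regularity means that $\deg\Theta_r(z,z)=\sum d_j$ for $r=[\frac n2]$ and $r=[\frac{n+1}2]$. Hence regular conditions are quasi-regular and not exceptional. Thus Theorem~\ref{main} extends the trace formula of \cite[Theorem 2]{NSZ}, which is to be read with the normalization $\bar q=0$ made in its proof.
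\end{remark}

For two large classes no nondegeneracy has to be checked, and only the degrees of the polynomials enter the answer.

\begin{theorem}\label{sep}
Let $0<m<n$ and $Q_j=0$ for $j<m$. Let $P_0,\dots,P_{m-1}$ be nonzero polynomials of distinct degrees, and let the same hold for $Q_m,\dots,Q_{n-1}$. Suppose that either $P_j=0$ for all $j\ge m$, or $m>n/2$. Then the conditions are quasi-regular and not exceptional, and for $q$ satisfying \eqref{psi}
$$
\cS(q)=\frac{q_0}n\sum_{j<m}\Big(\deg P_j-\frac{n-1}2\Big)+\frac{q_1}n\sum_{j\ge m}\Big(\deg Q_j-\frac{n-1}2\Big).
$$
\end{theorem}

Every separated system, and every system with $\rank B<n/2$, is equivalent to one of this form. The case $\rank A<n/2$ is symmetric.

The class of conditions in Theorem~\ref{main} cannot be enlarged. Let $\mathcal X$ be the Banach space of tuples $(p_0,\dots,p_{n-2},q)$ with $p_k\in L^1(0,1)$, $q\in W_1^1(0,1)$ and $q(0)=q(1)=0$. All these $q$ satisfy (\ref{psi}).

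\begin{theorem}\label{conv}
Suppose that the conditions \eqref{bc} are not quasi-regular. Then for every tuple in a dense $G_\delta$ subset of $\mathcal X$ the spectra of $\LL$ and $\LL+\QQ$ are discrete, and $|\cS_{R_l}(q)|\to\infty$ for some sequence $R_l$ separated from both of them.
\end{theorem}

Thus \emph{the sums $\cS_R(q)$ are bounded along separated sequences for all summable $p_k$ and all $q$ satisfying \eqref{psi} if and only if the boundary conditions are quasi-regular.}

\begin{remark}\label{ex}
For $n=2$ the only conditions that are not quasi-regular are
$$
y(0)=\theta y(1),\qquad y'(0)+\theta y'(1)+by(1)=0,\qquad\theta\ne0 .
$$
The problems in \cite{Ma} are of this type. For $n=4$ consider
$$
y(0)=y'(0)=0,\qquad y''(0)+y^{(2-\tau)}(1)=0,\qquad y'''(0)-y^{(3-\tau)}(1)=0 .
$$
The level $2$ is nondegenerate, $\Theta_1(z,z)\equiv0$, and $d(1)-d(2)=\tau$. So these conditions are exceptional for $\tau=1$ and are not quasi-regular for $\tau=2$.
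\end{remark}

Section~\ref{s2} contains the asymptotics of the characteristic determinant. Theorems~\ref{main} and~\ref{sep} are proved in Section~\ref{s3}, and Theorem~\ref{conv} in Section~\ref{s4}. Three elementary analytic facts are collected in the Appendix.

\section{Asymptotics of the characteristic determinant}\label{s2}

We write $\lambda=z^n$ and $R=|z|$, where $z$ runs over the whole plane. Unless stated otherwise, the symbols $O$ and $o$ refer to $R\to\infty$ and are uniform in $\arg z$. The letters $c$, $C$ without indices denote positive constants. The letters $I,J,S$ denote subsets of $\{0,\dots,n-1\}$, and the level of a subset is its cardinality. An \emph{arc} is a set of cyclically consecutive indices. Put $\sigma_I=\sum_{k\in I}\rho^k$.

\subsection{Admissible levels}

The exchange argument in the next proof is standard in matroid theory, cf.~\cite{GT}.

\begin{lem}\label{conc}
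The admissible levels are the integers from $n-\rank A$ to $\rank B$. The function $d$ is concave on this range, and the two extreme levels are nondegenerate.
\end{lem}

\begin{proof}
The extreme levels are as stated, since every independent set of columns extends to a basis. Let $r$ and $r'\ge r+2$ be admissible. Take bases $X$, $X'$ of these levels, with weights $d(r)$, $d(r')$, such that $|X\setminus X'|$ is minimal. There is a column $x\in X'\setminus X$ belonging to $B$. By the Grassmann--Pl\"ucker relation there is $y\in X\setminus X'$ such that both $X-y+x$ and $X'-x+y$ are bases. Their weights add up to $d(r)+d(r')$. If $y$ belonged to $B$, then $X-y+x$ would have level $r$ and weight $d(r)$, and would be closer to $X'$ than $X$ is. Hence $y$ belongs to $A$, and
$$
d(r+1)+d(r'-1)\ge d(r)+d(r').
$$
This proves that the range has no gaps and that $d$ is concave.

Let $r=\rank B$ and $m=n-r$. After row operations, $Q_j=0$ for $j<m$, the degrees of $P_0,\dots,P_{m-1}$ are distinct, and so are those of $Q_m,\dots,Q_{n-1}$. All minors of level $r$, as well as $\Theta_r$, are block triangular. Hence $d(r)=\sum_{j<m}\deg P_j+\sum_{j\ge m}\deg Q_j$, and the part of $\Theta_r$ of degree $d(r)$ is
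\begin{equation}\label{monom}
\mathrm{const}\cdot s^{\sum_{j<m}\deg P_j}\;t^{\sum_{j\ge m}\deg Q_j}.
\end{equation}
The constant is a nonzero multiple of the product of two Vandermonde determinants, with the nodes $\rho^{\deg P_j}$ and $\rho^{\deg Q_j}$ respectively. So it is not zero. The other extreme level is symmetric.
\end{proof}

\subsection{Formula for the determinant}

The substitution $y^{(j)}=\sum_k(iz\rho^k)^ju_k$, $0\le j<n$, turns the eigenvalue equation for (\ref{op}) into the system
\begin{equation}\label{sys}
u'=(iz\Omega+V)u,\qquad\Omega=\diag(\rho^k),\qquad V_{kl}=-\frac{i\rho^k}{nz^{n-1}}\sum_{j=0}^{n-2}p_j(x)(iz\rho^l)^j .
\end{equation}
Note that $|V|\le CR^{-1}\sum|p_j|$ and that $V$ has zero trace. Let $M(z)$ be the matrix taking $u(0)$ to $u(1)$. Let $\cP$ and $\cQ$ be the matrices with columns $\cP_k=(P_j(iz\rho^k))_j$ and $\cQ_k=(Q_j(iz\rho^k))_j$. Then
$$
\Delta(z)=\det(\cP+\cQ M)
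$$
is the usual characteristic determinant, an entire function of $\lambda$, multiplied by $\det((iz\rho^k)^j)$. Its nonzero roots give the nonzero eigenvalues with their multiplicities, see \cite[Ch.~I]{Na}. We write $\Delta^0$ and $\Delta^q$ for the determinants of $\LL_0$ and $\LL+\QQ$.

Expansion by columns gives
\begin{equation}\label{exp}
\Delta=\sum_r\Delta_r,\qquad\Delta_r=\sum_{|I|=|J|=r}c_{IJ}M_{IJ}.
\end{equation}
Here $M_{IJ}$ is the minor of $M$ with rows $I$ and columns $J$, and $c_{IJ}$ is the determinant of $\cP$ with the columns numbered by $J$ replaced by the columns $\cQ_k$, $k\in I$. By the Cauchy--Binet formula, $\deg c_{IJ}\le d(r)$. In particular, only admissible levels occur.

Let $H_I$ be the matrix whose $k$-th column is $\cQ_k$ for $k\in I$ and $\cP_k$ for $k\notin I$. Put $c_I=c_{II}=\det H_I$. For $\alpha\in I$, $\beta\notin I$ we also put
\begin{align*}
a_I^{\alpha\beta}&=\det(H_I\text{ with the column $\beta$ replaced by }\cP_\alpha),\\
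b_I^{\alpha\beta}&=\det(H_I\text{ with the column $\alpha$ replaced by }\cQ_\beta).
\end{align*}
Let $\Theta_I(s,t)$ be $\det H_I$ with $z$ replaced by $s$ in $\cP$ and by $t$ in $\cQ$. For an arc $S$ of level $r$ we have $\Theta_S(s,t)=\pm\Theta_r(\rho^ks,\rho^kt)$ with some $k$. Thus any arc may be used in the definition of nondegeneracy and in (\ref{const}).

Let $\delta_1\ge\dots\ge\delta_n$ be the numbers $\Re(iz\rho^k)$ in decreasing order. Then
\begin{equation}\label{delta}
R\cos\frac{\pi r}n\le\delta_r\le R\cos\frac{\pi(r-1)}n .
\end{equation}
Put $h_r=\delta_1+\dots+\delta_r$ and $W_r=R^{d(r)}e^{h_r}$. A set $S$ of level $r$ is a \emph{top set} if $\Re(iz\sigma_S)=h_r$. Every top set is an arc. Finally, put
$$
\hat q_0(\zeta)=\int_0^1q(x)e^{i\zeta x}dx,\qquad\hat q_1(\zeta)=\int_0^1q(1-x)e^{i\zeta x}dx,
$$
\begin{equation}\label{Phi}
\Phi_S(z)=\frac in\sum_{\alpha\in S,\ \beta\notin S}\Big[\rho^\alpha a_S^{\alpha\beta}\,\hat q_0\big(z(\rho^\beta-\rho^\alpha)\big)-\rho^\beta b_S^{\alpha\beta}\,\hat q_1\big(z(\rho^\beta-\rho^\alpha)\big)\Big].
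\end{equation}
If $S$ is a top set, the arguments of $\hat q_0$, $\hat q_1$ lie in the closed upper half-plane. The Riemann--Lebesgue lemma holds uniformly there, so $\Phi_S=o(R^{d(|S|)})$.

\begin{lem}\label{duh}
For any boundary conditions and any admissible level $r$,
\begin{equation}\label{D1}
\Delta_r=\sum_{|I|=r}c_Ie^{iz\sigma_I}\big(1+O(R^{-1})\big)+o(W_r/R).
\end{equation}
The terms $\Delta_0$ and $\Delta_n$ do not depend on the coefficients. If $0<r<n$, $q\in L^1$, $\bar q=0$, and $S$ is a top set of level $r$, then
\begin{equation}\label{D2}
z^{n-1}(\Delta_r^q-\Delta_r)=e^{iz\sigma_S}\Phi_S+o\big(e^{\delta_{r+1}-\delta_r}W_r\big)+\eps_r(z)W_r/R,
\end{equation}
where $\eps_r$ is bounded and tends to zero as $\delta_r-\delta_{r+1}\to\infty$.
\end{lem}

\begin{proof}
The claim about $\Delta_0$ and $\Delta_n$ follows from $\det M=1$. The matrix $(M_{IJ})_{|I|=|J|=r}$ is the transfer matrix of the system induced by (\ref{sys}) on $\bigwedge^r\mathbb C^n$. In that system $\Omega$ becomes $\Omega'=\diag(\sigma_I)$, and $V$ becomes a matrix $V'$ depending linearly on $V$. An off-diagonal entry $V'_{IJ}$ can be nonzero only if $I$ and $J$ differ by the exchange of one index, and then $\sigma_I\ne\sigma_J$. Successive approximations give
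$$
(M_{IJ})=\sum_{k\ge0}\ \int\limits_{0<x_1<\dots<x_k<1}e^{iz\Omega'(1-x_k)}V'(x_k)e^{iz\Omega'(x_k-x_{k-1})}\cdots V'(x_1)e^{iz\Omega'x_1}\,dx .
$$
The $k$-th term has norm at most $e^{h_r}(C/R)^k/k!$. For $k=1$ the diagonal entries are $e^{iz\sigma_I}O(R^{-1})$, and the others are $o(e^{h_r}/R)$ by the Riemann--Lebesgue lemma. This proves (\ref{D1}).

The perturbation adds $-\frac in\rho^kz^{1-n}q$ to $V_{kl}$. It changes the sum of the terms with $k\ge3$ by $O(R^{-1-n}e^{h_r})$, and the term with $k=2$ by $O(R^{-n}e^{h_r})$. The entries of the latter term are sums of integrals of
$$
V'_{IK}(x_2)V'_{KJ}(x_1)\exp\big(iz(\sigma_I(1-x_2)+\sigma_K(x_2-x_1)+\sigma_Jx_1)\big).
$$
For $I=K=J=S$ the integral equals $\frac12e^{iz\sigma_S}(\int V'_{SS})^2$, which does not change since $\bar q=0$. In all other cases the modulus of the exponential is at most
$$
e^{h_r}\exp\big(-(\delta_r-\delta_{r+1})\min(x_1,x_2-x_1,1-x_2)\big).
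$$
By dominated convergence, the terms with $k\ge2$ give the last summand of (\ref{D2}).

The change of the term with $k=1$ does not involve the $p_j$. It is the first variation of the minors of $e^{iz\Omega}$ under the increment with entries
$$
-\frac{i\rho^k}{nz^{n-1}}\int_0^1q(x)e^{iz(\rho^k(1-x)+\rho^lx)}dx .
$$
The diagonal entries vanish. Let $S'=S-\alpha+\beta$. The pair $(I,J)=(S',S)$ in (\ref{exp}) gives the summand of $e^{iz\sigma_S}\Phi_S$ that contains $b_S^{\alpha\beta}$. The pair $(S,S')$ gives the one that contains $a_S^{\alpha\beta}$; here the columns $\alpha$ and $\beta$ must be interchanged, which changes the sign. If $I\ne S$ and $J\ne S$, then $\Re(iz\sigma_I)$ and $\Re(iz\sigma_J)$ are at most $h_r+\delta_{r+1}-\delta_r$. By the Riemann--Lebesgue lemma these pairs give the middle summand of (\ref{D2}).
\end{proof}

We shall also use the following observation. Put $I(z)=\{k:\Re(iz\rho^k)>0\}$ and $h=\max_rh_r$. Then
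\begin{equation}\label{loss}
h-\Re(iz\sigma_I)=\sum_{k\in I\triangle I(z)}|\Re(iz\rho^k)| .
\end{equation}
Let $n=2\nu$ and $|\arg z|\le\pi/n$, and put $S_*=\{\nu+1,\dots,n-1\}$, $\sigma_*=\sigma_{S_*}$, $v=|\Im z|$. By (\ref{loss}), $|e^{iz\sigma_I}|\le e^{h-cR}$ for all $I$ except the four arcs
\begin{equation}\label{four}
S_*\cup\{0\},\qquad S_*\cup\{\nu\},\qquad S_*,\qquad S_*\cup\{0,\nu\}.
\end{equation}
For these, $\sigma_I$ equals $\sigma_*+1$, $\sigma_*-1$, $\sigma_*$, $\sigma_*$ respectively. Moreover, $h=h_\nu$ and $h_{\nu\pm1}=h-v$. The other sectors are obtained by the rotation $z\mapsto\rho z$.

\subsection{The dominant term}

In this subsection the conditions are quasi-regular. Put $d_*=d$ if they are not exceptional, and $d_*(r)=\min(d(r),d(n/2))$ if they are. The function $d_*$ is concave. Consider the numbers $R^{d_*(|I|)}|e^{iz\sigma_I}|$, one for each set $I$. Let $U(z)$ be the largest of them and $f(z)U(z)$ the second largest. Then $0<f\le1$, and $\log U$, $\log f$ are Lipschitz functions for $R\ge1$.

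\begin{lem}\label{dom}
For large $R$ the following statements hold.

{\rm(a)} The value $U$ is attained at a top set $S=S(z)$ of a nondegenerate level, and $|c_Se^{iz\sigma_S}|\asymp U$. The circle $|z|=R$ splits into a bounded number of intervals on which $S(z)$ is constant. As $R\to\infty$, the proportion of the circle on which $|S(z)|=r$ tends to zero if $r$ is not leading, and has the same limit for all leading $r$.

{\rm(b)} $\int_{|z|=R}f\,|dz|\le C$.

{\rm(c)} $\Delta=c_Se^{iz\sigma_S}+O\big((f+R^{-1})U\big)$ and $\Delta=\Delta^0+o(U)$.
\end{lem}

\begin{proof}
(a) Let $r$ be admissible but not leading. Its neighbour $r'$ on the side of $n/2$ is admissible. By (\ref{delta}), $h_{r'}-h_r\ge cR$ unless $r'=n/2$. So only the leading levels, and the levels $\nu\pm1$ when $\nu=n/2$ is leading, can give the maximum. If $r=\nu\pm1$ is degenerate, then $d_*(r)\le d(\nu)$ and $h_r\le h_\nu$, so we may use the level $\nu$ instead. Thus $S$ can be taken at a nondegenerate level at which $d_*=d$. We resolve the remaining ties by a fixed order of sets. The comparison of two of our numbers divides the circle into at most two intervals, so the number of intervals is bounded.

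If $\nu=n/2$ is leading, then $|S|=\nu$ wherever $\delta_\nu>C\log R$. If there are two leading levels, then $|S|=(n\pm1)/2$ wherever $\pm\delta_{(n+1)/2}>C\log R$, and $\delta_{(n+1)/2}$ is an odd function of $z$. This gives the proportions.

(b) The function $r\mapsto d_*(r)\log R+h_r$ is concave. Hence the second largest number occurs at the level $|S|$ or at a neighbouring one. Therefore $f(z)=R^k|e^{iz\omega}|$, where $k$ belongs to a fixed finite set and $\omega$ is one of the nonzero numbers $\rho^\beta-\rho^\alpha$, $\pm\rho^\alpha$. Since $f\le1$, Proposition~\ref{pint} applies.

(c) For non-exceptional conditions this follows at once from (\ref{D1}). In the exceptional case $U=W_\nu$, and the levels other than $\nu$, $\nu\pm1$ are exponentially small compared with $U$. At the exceptional level $r$ we have $W_r/R\le fU$. By (\ref{four}), only the top set $I$ matters at this level, and $\deg c_I\le d(r)-1=d_*(r)$ by degeneracy. At the level $2\nu-r$ we have $d_*=d$ by concavity. So (\ref{D1}) gives the claim again.
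\end{proof}

\begin{lem}\label{circ}
The number of zeros of $\Delta$ in an annulus $R\le|z|\le R+1$ is bounded. A sequence $R_l$ is separated from the spectrum of $\LL$ if and only if it is separated from that of $\LL_0$. For such a sequence, $|\Delta|\ge cU$ on the circles $|z|=R_l$ with large $l$.
\end{lem}

\begin{proof}
Let $z_l\to\infty$. The functions $\zeta\mapsto\Delta(z_l+\zeta)/U(z_l)$ form a normal family. By Lemma~\ref{dom}(b), within a bounded distance from $z_l$ there is a point at which $f$ is smaller than any prescribed constant. At such a point $|\Delta|\ge cU$. Hence no limit function of the family is identically zero. By Lemma~\ref{dom}(c), the limit functions are the same for $\Delta$ and $\Delta^0$.

Hurwitz's theorem now has three consequences. The number of zeros in a unit disc is bounded. Each large zero of either determinant is within $o(1)$ of a zero of the other. Finally, $|\Delta|\ge cU$ for large $z$ at a fixed distance from the zeros.

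At the large zeros we have $f\ge c$. Since $\log f$ is Lipschitz, Lemma~\ref{dom}(b) shows that the zeros in an annulus of width one are covered by a bounded number of unit discs.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{sep}}\label{s3}

\subsection{Reduction to a contour integral}\label{s31}

The first paragraph of Theorem~\ref{main} is contained in Lemma~\ref{circ}. From now on $R=R_l$. Subtracting $\bar q$ from $q$ shifts all $\mu_N$ by $\bar q$, and for large $l$ none of them crosses the circle $|\lambda|=R^n$. So we may assume $\bar q=0$.

Suppose that the conditions are not exceptional. Put $X=(\Delta^q-\Delta)/\Delta$; this is a function of $\lambda$. We sum (\ref{D2}) over all levels and use $W_r\le fU$ for $r\ne|S|$, where $S=S(z)$. This gives
$$
z^{n-1}(\Delta^q-\Delta)=e^{iz\sigma_S}\Phi_S+o(fU)+\eps(z)U/R,
$$
where $\eps$ is bounded and tends to zero along all but finitely many rays. We divide by $\Delta$, using Lemmas~\ref{dom}(c) and~\ref{circ} and the relation $\Phi_S/c_S=o(1)$:
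\begin{equation}\label{X}
z^{n-1}X=\frac{\Phi_S}{c_S}+o(f+R^{-1})+O(|\eps|/R).
\end{equation}
In particular, $X=o(R^{1-n})$. By Rouch\'e's theorem the two operators have equally many eigenvalues in the disc $|\lambda|<R^n$. The residue theorem and integration by parts give
$$
\cS_R(q)=-\frac1{2\pi i}\oint_{|\lambda|=R^n}\log(1+X)\,d\lambda=-\frac1{2\pi i}\oint_{|z|=R}z^{n-1}\log(1+X)\,dz .
$$
Replacing the logarithm by $X$ produces the error $o(R^{2-n})$. The remainders in (\ref{X}) have integrals $o(1)$, by Lemma~\ref{dom}(b) and dominated convergence. Therefore
\begin{equation}\label{red}
\cS_R(q)=-\frac1{2\pi i}\oint_{|z|=R}\frac{\Phi_{S(z)}(z)}{c_{S(z)}(z)}\,dz+o(1).
\end{equation}
So far we have used only that $q$ is summable.

\subsection{Calculation of the coefficients}

Every polynomial $P$ of degree less than $n$ satisfies
$$
s\frac d{ds}P(is\rho^\beta)=\frac{n-1}2P(is\rho^\beta)+\sum_{\alpha\ne\beta}\frac{\rho^\alpha}{\rho^\beta-\rho^\alpha}P(is\rho^\alpha).
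$$
Indeed, by discrete Fourier inversion the coefficient of $P(is\rho^\alpha)$ is $\frac1n\sum_{j<n}j\rho^{(\beta-\alpha)j}$. We use this identity to differentiate $\Theta_S$ column by column. Determinants with two equal columns drop out, and for $|S|=r$ we get
\begin{align*}
\mathcal A_S&:=\sum_{\alpha\in S,\ \beta\notin S}\frac{\rho^\alpha a_S^{\alpha\beta}}{\rho^\beta-\rho^\alpha}=z\,\partial_s\Theta_S(z,z)-\frac{(n-r)(n-1)}2c_S,\\
\mathcal B_S&:=\sum_{\alpha\in S,\ \beta\notin S}\frac{\rho^\beta b_S^{\alpha\beta}}{\rho^\alpha-\rho^\beta}=z\,\partial_t\Theta_S(z,z)-\frac{r(n-1)}2c_S .
\end{align*}
If $\hat q_0(\zeta)$ and $\hat q_1(\zeta)$ in (\ref{Phi}) are replaced by $iq_0/\zeta$ and $iq_1/\zeta$, then $\Phi_S$ becomes
\begin{equation}\label{Phi0}
-\frac{q_0\mathcal A_S+q_1\mathcal B_S}{nz}.
\end{equation}

Consider an interval of the circle on which $S(z)$ is constant. The quotients $a_S^{\alpha\beta}/c_S$ and $b_S^{\alpha\beta}/c_S$ are constants up to $O(R^{-1})$. These errors contribute $o(1)$ to (\ref{red}), since $\hat q_0,\hat q_1\to0$. By Proposition~\ref{pq}, the replacement just described changes the integral over the interval by $o(1)$. Hence
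$$
\cS_R(q)=\frac1{2\pi n}\int_{|z|=R}\Big(q_0\frac{\mathcal A_S}{c_S}+q_1\frac{\mathcal B_S}{c_S}\Big)\,d\arg z+o(1).
$$
The limits of the two quotients depend only on $|S|$, and Lemma~\ref{dom}(a) yields (\ref{trace}). Since $z(\partial_s+\partial_t)\Theta_\nu(z,z)/\Theta_\nu(z,z)\to d(\nu)$, we also obtain (\ref{sumrule}).

Under the assumptions of Theorem~\ref{sep}, the level $n-m=\rank B$ is either the only admissible level or is less than $n/2$. In both cases it is the only leading level, and (ii) is void. This level is nondegenerate by Lemma~\ref{conc}. Substituting (\ref{monom}) into (\ref{const}) proves Theorem~\ref{sep}.

\subsection{The exceptional case}

Let $n=2\nu\ge4$, and let $r$ be the exceptional level; it is unique by concavity. The levels beyond $r$ are exponentially small. So the argument of Subsection~\ref{s31} applies to all levels except $r$, and (\ref{X}) acquires the additional term
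$$
Y=z^{n-1}(\Delta_r^q-\Delta_r)/\Delta .
$$
Since $\Delta_r$ is the coefficient of $t^r$ in $\det(\cP+t\cQ M)$, the quotient $(\Delta^q_r-\Delta_r)/\Delta$ is a function of $\lambda$. Thus it suffices to study $Y$ for $|\arg z|\le\pi/n$. In this sector (\ref{D1}) and (\ref{four}) give
$$
\Delta=z^{d(\nu)}e^{iz\sigma_*}\big(\varphi(z)+o(e^v)\big),\qquad\varphi(z)=\gamma_+e^{iz}+\gamma_0+\gamma_-e^{-iz}.
$$
Here $\gamma_+$, $\gamma_-$ are the coefficients of $z^{d(\nu)}$ in $c_I$ for the first two arcs in (\ref{four}), and they are nonzero. The number $\gamma_0$ is the same coefficient for the arc $S'$ of level $r$ in (\ref{four}). By Lemma~\ref{circ}, $|\varphi|\ge ce^v$ on our circles.

We have $W_r=Re^{-v}U$, so (\ref{D2}) gives $Y=O(Re^{-v})$. Hence the part of the circle where $v>3\log R$ contributes $o(1)$. For $v\le3\log R$ we have $\delta_r-\delta_{r+1}\ge cR$. Then $\eps_r=o(1)$, and by the last statement of Proposition~\ref{pq} the function $\Phi_{S'}$ equals (\ref{Phi0}), with $S=S'$, up to $o(R^{d(\nu)})$.

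Let $\gamma$ be the coefficient of $z^{d(r)}$ in $z\,\partial_s\Theta_{S'}(z,z)$. As $\deg c_{S'}<d(r)$, the coefficients of $z^{d(r)}$ in $\mathcal A_{S'}$ and $\mathcal B_{S'}$ are $\gamma$ and $-\gamma$. Therefore
$$
Y=-\frac{\gamma(q_0-q_1)}{n\varphi(z)}+o(e^{-v}),\qquad v\le3\log R .
$$
In particular, $X=O(R^{1-n})$ on the whole circle. Since $n\ge4$, this suffices for Rouch\'e's theorem and for dropping the logarithm. Finally, $\Re z=R+o(1)$ for $v\le3\log R$, so this part of the circle may be replaced by a vertical line. Adding up the $n$ sectors, we get (\ref{traceex}) with
\begin{equation}\label{theta}
\vartheta(R)=\frac\gamma{2\pi i}\int_{R-i\infty}^{R+i\infty}\frac{dz}{\varphi(z)} .
\end{equation}
This function is $2\pi$-periodic and is constant between the real parts of the zeros of $\varphi$. These real parts form at most two classes modulo $2\pi$. Theorem~\ref{main} is proved.\hfill$\square$

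\begin{remark}
The additional term does occur. In the example of Remark~\ref{ex} with $\tau=1$ we have $\gamma_0=0$ and $\gamma\ne0$, so $\vartheta(R+\pi)=-\vartheta(R)\ne0$.
\end{remark}

\section{Proof of Theorem~\ref{conv}}\label{s4}

Suppose that the conditions are not quasi-regular. A single leading level different from $n/2$ would be extreme, and hence nondegenerate. So the leading levels are $[\frac n2]$ and $[\frac{n+1}2]$.

We shall find a dense set of operators whose Green functions are too large near an endpoint. Perturbations concentrated near that endpoint then make $\cS_R$ large, and the Baire theorem completes the proof. For a scalar or matrix function meromorphic at $z=\infty$, we write $\ord$ for the highest power of $z$ in its expansion, with $\ord0=-\infty$.

\subsection{Model operators}

Given vectors $p^0,p^1\in\mathbb C^{n-1}$, put $\ell_\iota(\omega)=\omega^n+\sum_{j\le n-2}p^\iota_j(i\omega)^j$ for $\iota=0,1$. Let $\omega_k^\iota(z)=z\rho^k+O(R^{-1})$ be the roots of $\ell_\iota(\omega)=z^n$; they are meromorphic at infinity. In this section we put
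$$
\cP_k=\big(P_j(i\omega_k^0)\big)_j,\qquad\cQ_k=\big(Q_j(i\omega_k^1)\big)_j,
$$
and we define $H_I$, $c_{IJ}$, $c_I$, $a_I^{\alpha\beta}$, $b_I^{\alpha\beta}$ from these columns. The determinants of level $r$ still have order at most $d(r)$, and their coefficients of $z^{d(r)}$ are unchanged. The rotation $z\mapsto\rho z$ still shifts the indices cyclically.

We can choose $p^0$, $p^1$ so that
\begin{equation}\label{tame}
c_S\not\equiv0\quad\text{for the arcs $S$ of the leading levels.}
\end{equation}
Indeed, regard $c_S$ as a polynomial in the $n$ variables $\omega_k^0$, $k\notin S$, and $\omega_k^1$, $k\in S$. It is not zero, because its coefficients are, up to nonzero factors, the minors of $(A,B)$ of level $|S|$. Fix a large $z$. As $p^\iota$ runs over a neighbourhood of zero, the vector $(\omega_k^\iota)_k$ covers an open subset of the hyperplane $\sum_k\omega_k=0$. Since $0<|S|<n$, our $n$ variables cover an open subset of $\mathbb C^n$. So (\ref{tame}) holds for generic small $p^0$, $p^1$. We fix such a pair.

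\begin{lem}\label{alg}
Let $S$ be an arc of a degenerate level $r$.

{\rm(a)} If $c_S\not\equiv0$, then one of the functions $a_S^{\alpha\beta}$, $b_S^{\alpha\beta}$ has order greater than $\ord c_S$.

{\rm(b)} If one of the levels $r\pm1$ is nondegenerate, then one of these functions has order $d(r)$.
\end{lem}

\begin{proof}
By concavity there is an integer $\tau$ such that $d(r')-\tau r'$ is maximal at $r'=r$. In case (b) we choose $\tau$ so that the maximum is attained at the nondegenerate neighbouring level as well. Subtract $\tau$ from the weights of the columns of $B$. Then a heaviest basis of level $r$ is heaviest among all bases. Reduce it to the identity matrix by row operations, and let $e_j$ be the new weight of its column with the unit in row $j$. Every nonzero entry of row $j$ lies in a column of weight at most $e_j$, since otherwise an exchange would give a heavier basis.

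Divide the $j$-th row of $(\cP,z^{-\tau}\cQ)$ by $z^{e_j}$. The result has a limit $(\hat\cP,\hat\cQ)$ of rank $n$ as $z\to\infty$. The $j$-th row of $\hat\cP$ is a multiple of $(\rho^{ke_j})_k$. For the $n-r$ rows whose unit lies in $A$, this multiple is nonzero, and the numbers $e_j\in\{0,\dots,n-1\}$ are distinct. By Vandermonde's formula, any $n-r$ cyclically consecutive columns of $\hat\cP$ are independent. Likewise, any $r$ cyclically consecutive columns of $\hat\cQ$ are independent.

Let $H$ consist of the normalized columns that occur in $H_S$, and let $H'$ consist of the remaining $n$ columns. Denote their limits by $\hat H$ and $\hat H'$. We have $\det H=\mathrm{const}\cdot z^{-d(r)}c_S$, so $\det\hat H=0$. The independence just proved has the following consequence:
\begin{equation}\label{null}
\text{a nonzero null vector of $\hat H$ has nonzero entries both in $S$ and outside $S$.}
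\end{equation}

(a) If $H^{-1}H'$ were bounded, then $(\hat H,\hat H')$ would have rank less than $n$. So $H^{-1}H'$ has a pole at infinity, and the columns of its leading coefficient are null vectors of $\hat H$. By Cramer's rule, the column of $H^{-1}H'$ that corresponds to $\cP_\alpha$ has the entries $a_S^{\alpha\beta}/c_S$ in the rows $\beta\notin S$. The column that corresponds to $\cQ_\beta$ has the entries $b_S^{\alpha\beta}/c_S$ in the rows $\alpha\in S$. By (\ref{null}), one of these entries is unbounded.

(b) Take an arc of the nondegenerate neighbouring level that differs from $S$ by one index. Its limit matrix is invertible and shares $n-1$ columns with $\hat H$. Hence $\operatorname{adj}\hat H\ne0$. Since $(\operatorname{adj}\hat H)\hat H=0$ and $(\hat H,\hat H')$ has rank $n$, we get $(\operatorname{adj}\hat H)\hat H'\ne0$. The columns of this matrix are null vectors of $\hat H$. In the positions named in (a), its entries are, up to a constant factor, the limits of $z^{-d(r)}a_S^{\alpha\beta}$ and $z^{-d(r)}b_S^{\alpha\beta}$. It remains to apply (\ref{null}).
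\end{proof}

A \emph{model operator} is an operator (\ref{op}), (\ref{bc}) whose coefficients $p_j$ are infinitely smooth, equal to $p^0_j$ near $0$, and equal to $p^1_j$ near $1$. Its solutions are combinations of $e^{i\omega_k^0x}$ near $0$ and of $e^{i\omega_k^1(x-1)}$ near $1$. Now let $M$ take the first vector of coefficients to the second, and put $\Delta=\det(\cP+\cQ M)$. As before, the large zeros of $\Delta$ give the eigenvalues, and (\ref{exp}) holds. For every $K$ and $|I|=|J|=r$ we have
\begin{equation}\label{wkb}
M_{IJ}=\mathbf 1_{I=J}\,E_I(z)e^{iz\sigma_I}+O(R^{-K}e^{h_r}),
\end{equation}
where $E_I$ is analytic at infinity and $E_I(\infty)=1$.

This follows by the usual repeated diagonalization. The matrix $z^{-1}(iz\Omega+V)$ is smooth in $x$, analytic at $z=\infty$, and has simple eigenvalues there. Pass to the basis of its eigenvectors, normalized to have the sum of coordinates equal to one. Near the endpoints this is the basis of exponentials used above. The new system is diagonal up to a term $O(R^{-1})$ that vanishes near the endpoints. Repeat the procedure. Each further change of basis is the identity near the endpoints and gains a factor $R^{-1}$ in the remainder. The diagonal part remains $iz\Omega+O(R^{-1})$. After $K$ steps, successive approximations on $\bigwedge^r\mathbb C^n$ give (\ref{wkb}).

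\subsection{The Green function near the endpoints}

For $x$, $y$ near $0$, the kernel of the resolvent of a model operator is
\begin{equation}\label{green}
G(x,y,\lambda)=\sum_{k,j}\big(\mathbf 1_{k=j,\ x>y}-g_{kj}\big)\frac{i\,e^{i(\omega^0_kx-\omega^0_jy)}}{\ell_0'(\omega_j^0)},\qquad g=(\cP+\cQ M)^{-1}\cQ M .
\end{equation}
Indeed, the first part is the Cauchy kernel, and $g$ is determined by the boundary conditions. The product $\Delta g_{kj}$ is the derivative of $\det(\cP+\cQ M(1+t\mathbf e_{jk}))$ at $t=0$, where $\mathbf e_{jk}$ is a matrix unit. So it is a linear combination of the minors of $M$, with coefficients of polynomial growth.

Let $k_0$ be the least order of $c_S$ over the arcs of the leading levels; it is finite by (\ref{tame}). With $K$ large enough, (\ref{wkb}) gives
\begin{equation}\label{Dg}
\Delta=\sum_Ic_IE_Ie^{iz\sigma_I}+O(R^{k_0-1}e^h),\qquad\Delta g=\sum_I\cN_IE_Ie^{iz\sigma_I}+O(R^{k_0-1}e^h).
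\end{equation}
Here $(\cN_I)_{kj}$ equals $-a_I^{jk}$ for $j\in I$, $k\notin I$, equals $c_I$ for $k=j\in I$, and is zero otherwise.

Near $1$ the same formulas hold with $x-1$, $y-1$, $\omega^1$, $\ell_1$ and $g=M(\cP+\cQ M)^{-1}\cQ$. In that case the off-diagonal entries of $\cN_I$ are $b_I^{kj}$ for $k\in I$, $j\notin I$.

For each endpoint let $m_1\ge0$ be the maximum of $\ord\cN_S-\ord c_S$ over the arcs of the leading levels. For $n=2\nu$ and $|\arg z|\le\pi/n$, we use (\ref{four}) to rewrite (\ref{Dg}) as
\begin{equation}\label{even}
\begin{gathered}
\Delta=z^{k_0}e^{iz\sigma_*}\cD,\qquad\cD=\gamma_+e^{iz}+\gamma_0z^\kappa+\gamma_-e^{-iz}+O\big((e^v+R^\kappa)/R\big),\\
\cD g=\cN+O(R^{m_1}e^v).
\end{gathered}
\end{equation}
Here $\gamma_\pm\ne0$, the integer $\kappa$ is nonnegative, and $\gamma_0\ne0$ if $\kappa>0$. The matrix $\cN$ is the sum of $z^{-k_0}\cN_IE_I$ over the last two arcs in (\ref{four}). Put $m_2=\ord\cN-\kappa$ for even $n$, and $m_2=-\infty$ for odd $n$.

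\begin{lem}\label{gb}
For every model operator the following statements hold.

{\rm(a)} There are at most two classes modulo $2\pi$ with the following property. If $R$ is large and stays at a fixed positive distance from them, then $\Delta\ne0$ and $\|g\|\le CR^{\max(m_1,m_2)}$. For even $n$ we also have $|\cD|\ge c(e^v+R^\kappa)$.

{\rm(b)} Either $m_1\ge1$ at one of the endpoints, or $m_2\ge\max(1,2-\kappa)$ at one of them.
\end{lem}

\begin{proof}
(a) Let $n$ be odd. By rotation it suffices to consider the sectors $|\arg z-\pi j/n|\le\pi/(2n)$, $j=0,1$. By (\ref{loss}), in each of them only two terms of (\ref{Dg}) matter, and both come from arcs of the leading levels. These two terms of $\Delta$ have comparable moduli only within the distance $O(\log R)$ from the bisector. There the difference of their arguments is $\pm R+\mathrm{const}+o(1)$. So, away from one class modulo $2\pi$, the sum is comparable with the larger term. This gives the bound for $g$.

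If $n$ is even and $\kappa>0$, then at each point one of the terms $\gamma_\pm e^{\pm iz}$ is negligible, and the same argument applies in the upper and in the lower half-plane. If $\kappa=0$, we exclude the real parts of the zeros of $\varphi(z)=\gamma_+e^{iz}+\gamma_0+\gamma_-e^{-iz}$.

(b) If a leading level is degenerate, apply Lemma~\ref{alg}(a). Otherwise $n=2\nu$, $k_0=d(\nu)$, and some degenerate level $r=\nu\pm1$ has $\tau=d(r)-d(\nu)\ge2$. By concavity, $d(2\nu-r)\le d(\nu)-\tau$. Degeneracy of $r$ then gives $\kappa\le\tau-1$, and Lemma~\ref{alg}(b) gives $\ord\cN=\tau$ at one of the endpoints.
\end{proof}

For even $n$ and $\kappa=0$ we need one more fact: there is an open interval of length $\pi$, free of the real parts of the zeros of $\varphi$, such that for all $R$ in it
\begin{equation}\label{nonzero}
\int_{R-i\infty}^{R+i\infty}\frac{dz}{\varphi(z)^2}\ne0 .
\end{equation}
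To see this, write $\varphi=\mathrm{const}\cdot(\cos(z-z_0)+\cos\theta)$. Replacing $z_0$ by $z_0+\pi$ if necessary, we may assume $|\Re\theta|\le\pi/2$. Then $\varphi$ has no zeros in the strip $|\Re(z-z_0)|<\pi/2$. For lines in this strip, the integral is a nonzero multiple of
$$
\int_{-\infty}^\infty\frac{dt}{(\cosh t+\cos\theta)^2}=\frac{2(\sin\theta-\theta\cos\theta)}{\sin^3\theta},
$$
which equals $2/3$ at $\theta=0$. The nonzero roots of $\tan\theta=\theta$ are real and exceed $\pi$ in modulus. This proves (\ref{nonzero}).

\subsection{Perturbations concentrated at an endpoint}

For $T\in\mathbb N$ let $\mathcal O_T\subset\mathcal X$ be the set of tuples with the following property. For some $R\ge T$, neither $\LL$ nor $\LL+\QQ$ has eigenvalues with $\big||\lambda|^{1/n}-R\big|\le1/4$, and $|\cS_R(q)|>T$. This set is open, because the characteristic determinant depends continuously on the coefficients in $L^1$. Every tuple in $\bigcap_T\mathcal O_T$ has the properties stated in Theorem~\ref{conv}. By the Baire theorem it suffices to prove that each $\mathcal O_T$ is dense.

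Assume that some ball does not meet $\mathcal O_T$. Shrinking it, we may suppose that at its centre both $\LL$ and $\LL+\QQ$ are model operators. Let $m$ be the largest of the numbers $m_1$, $m_2$ over the two operators and the two endpoints. By Lemma~\ref{gb}(b), $m\ge1$. Choose an operator $\MM$ and an endpoint at which $m$ is attained, and choose them so that $m=m_1$ if this is possible. We assume that the endpoint is $0$. For the endpoint $1$, replace $x$, $y$ by $1-x$, $1-y$ and $w$ by $-w$ in the exponents below. From now on $G$, $g$, $\cD$, $\kappa$ refer to $\MM$.

Let $R\to\infty$ along a progression $R_0+2\pi l$ that stays at distance at least $\pi/6$ from the classes excluded in Lemma~\ref{gb}(a) for both operators. If $n$ is even and $\kappa=0$, we also require (\ref{nonzero}). This is possible because the classes of the other operator cut an interval of length $\pi$ into at most three parts. For $\big||z|-R\big|\le1/2$ and $x,y\in[0,1/R]$, formula (\ref{green}) gives
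$$
|\partial_x^jG(x,y,z^n)|\le CR^{m+j+1-n},\qquad0\le j\le n-2,
$$
and the same bound holds for the other operator.

Fix $\chi_1,\chi_2\in C_0^\infty(0,1)$. Add $t_1R\chi_1(Rx)D^{n-2}$ to both operators, and add $t_2\chi_2(Rx)$ to $\MM$ only. If $\MM=\LL$, the latter means adding this function to $p_0$ and subtracting it from $q$. The tuple moves in $\mathcal X$ by $O(|t_1|+|t_2|)$. Let
$$
|t_1|\le cR^{1-m},\qquad|t_2|\le c\min(1,R^{2-m}),
$$
with a small $c$. Then the tuple stays in our ball. Moreover, the perturbation composed with the resolvent has norm at most $C(|t_1|R^{m-1}+|t_2|R^{m-n})<1$ in $L^1(0,1/R)$. Hence no eigenvalue enters the annulus $\big||z|-R\big|\le1/2$. It follows that $\cS_R$ is analytic in this bidisc and is bounded there by $T$. Cauchy's inequalities at $t=0$ give
$$
\partial_{t_2}\cS_R=O\big(\max(1,R^{m-2})\big),\qquad\partial_{t_1}\partial_{t_2}\cS_R=O\big(R^{m-1}\max(1,R^{m-2})\big).
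$$

There are $O(R)$ eigenvalues in the disc. So the term of $\cS_R$ containing $\bar q$ contributes $O(1)$ to the first derivative and nothing to the second. The $t_2$-derivative of the sum of the eigenvalues of $\MM$ is the trace of the Riesz projection multiplied by $\chi_2(Rx)$, that is,
$$
-\frac1{2\pi i}\oint_{|\lambda|=R^n}\int\chi_2(Rx)G(x,x,\lambda)\,dx\,d\lambda .
$$
The $t_1$-derivative of this expression is found from the resolvent identity. We state the result in terms of
$$
G_R(\xi,\eta,\mu)=R^{n-1-m}G(\xi/R,\eta/R,R^n\mu),\qquad\mu=w^n,\quad|w|=1 .
$$
The two bounds become
\begin{align}
J_1&:=\oint_{|\mu|=1}\int\chi_2(\xi)G_R(\xi,\xi,\mu)\,d\xi\,d\mu=o(1),\label{J1}\\
J_2&:=\oint_{|\mu|=1}\iint\chi_2(\xi)\chi_1(\eta)\,G_R(\xi,\eta,\mu)\,\partial_\eta^{n-2}G_R(\eta,\xi,\mu)\,d\xi\,d\eta\,d\mu=O\big(R^{-\min(m,2)}\big).\label{J2}
\end{align}
On the other hand, by (\ref{green}),
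\begin{equation}\label{GR}
G_R(\xi,\eta,\mu)=-\frac i{nw^{n-1}}\sum_{k,j}R^{-m}g_{kj}(Rw)\,\rho^je^{iw(\rho^k\xi-\rho^j\eta)}+O(R^{-1}).
\end{equation}
This formula may be differentiated $n-2$ times in $\xi$, and the coefficients $R^{-m}g_{kj}$ are bounded. We show that (\ref{J1})--(\ref{GR}) are incompatible.

\paragraph{Case 1: $m=m_1$.}
Let $\mu=w^n$ be non-real, and put $S=I(w)$. By (\ref{Dg}), $g=\cN_S/c_S+o(R^m)$ along the ray $z=Rw$. So $G_R$ converges boundedly, with its derivatives, to
$$
\fg(\xi,\eta,\mu)=w^{m+1-n}\sum_{k\notin S,\ j\in S}\gamma^S_{kj}\,e^{iw(\rho^k\xi-\rho^j\eta)} .
$$
The constants $\gamma^S_{kj}$ depend only on $S$, and for some $S$ they are not all zero. The diagonal entries of $\cN_S$ disappear because $m\ge1$. The same formula defines $\fg$ for all non-real $\mu$. Put
$$
F_1(\mu)=\fg(\xi,\xi,\mu),\qquad F_2(\mu)=\fg(\xi,\eta,\mu)\,\partial_\eta^{n-2}\fg(\eta,\xi,\mu).
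$$

Since $\chi_1$, $\chi_2$ are arbitrary, (\ref{J1}) and (\ref{J2}) show that $F_1$ and $F_2$ have zero integrals over the unit circle for $\xi,\eta\in(0,1)$. By analyticity this holds for all $\xi,\eta>0$. By homogeneity it then holds on all circles $|\mu|=t$. For $\xi,\eta>0$ both functions are $o(|\mu|^{-1})$ at zero, grow at most polynomially, and decay along non-real rays. Proposition~\ref{peven} shows that they are even in $\mu$.

Let $n$ be even. Then $I(w)$ changes only when $\mu$ crosses the positive half-line, so $F_2$ has no jump on the negative one. By Proposition~\ref{peven}, $F_2\equiv0$. This is impossible, since $F_2$ is a product of two nonzero entire functions of $(\xi,\eta)$.

Let $n$ be odd. Fix $\mu=w^n$ for which $\fg(\xi,\eta):=\fg(\xi,\eta,\mu)$ is not identically zero. We have $(-w)^n=-\mu$, and $I(-w)$ is the complement of $S$. So $\fg(\eta,\xi,-\mu)$ is a combination of the same exponentials as $\fg(\xi,\eta)$. For odd $n$ the differences $\rho^k-\rho^j$, $k\ne j$, are distinct, because a pair of unit vectors is determined by its sum when this sum is nonzero. Hence the evenness of $F_1$ implies $\fg(\eta,\xi,-\mu)=\fg(\xi,\eta)$. The evenness of $F_2$ now reads
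$$
\fg(\xi,\eta)\,\partial_\eta^{n-2}\fg(\eta,\xi)=\fg(\eta,\xi)\,\partial_\eta^{n-2}\fg(\xi,\eta).
$$
Order the exponents lexicographically as points of $\mathbb C^2=\mathbb R^4$, and compare the highest terms on the two sides. We get $\rho^{k(n-2)}=(-\rho^j)^{n-2}$ for some $k$, $j$. So $-1$ is a power of $\rho$, which is false for odd $n$.

\paragraph{Case 2: $m=m_2$, and $m>m_1$ at both endpoints.}
Here $n$ is even. Put $z=Rw$, $|\arg w|\le\pi/n$, and $b(z)=z^\kappa/\cD(z)$. By (\ref{even}) and Lemma~\ref{gb}(a),
$$
R^{-m}g=w^m\,b(z)\,\Gamma+O(R^{-1}),\qquad|b|\le C\min(1,R^\kappa e^{-v}),
$$
where $\Gamma\ne0$ is the leading coefficient of $\cN$. Substitute this into (\ref{GR}) and (\ref{J2}). We have $d\mu=nw^{n-1}dz/R$ and $w=1+O(v/R)$. Therefore
$$
RJ_2=\Psi\int b(z)^2\,dz+O\big(R^{-1}\log^2R\big),
$$
where the integral is taken over $|z|=R$, $|\arg z|\le\pi/n$, and
$$
\Psi=n\iint\chi_2(\xi)\chi_1(\eta)\,\fg_0(\xi,\eta)\,\partial_\eta^{n-2}\fg_0(\eta,\xi)\,d\xi\,d\eta,\qquad\fg_0=-\frac in\sum_{k,j}\Gamma_{kj}\rho^je^{i(\rho^k\xi-\rho^j\eta)} .
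$$
Both factors involving $\fg_0$ are nonzero entire functions. So we can choose $\chi_1$, $\chi_2$ with $\Psi\ne0$.

If $\kappa>0$, then $b=\gamma_0^{-1}+O(R^{-1}+R^{-\kappa}e^v)$ for $v\le\kappa\log R$. Hence
$$
\int b^2\,dz=2i\kappa\gamma_0^{-2}\log R+O(1),
$$
which contradicts (\ref{J2}). If $\kappa=0$, then $\int b^2\,dz$ tends to the nonzero integral (\ref{nonzero}), and (\ref{J2}) forces $m=1$. Then $m_1=0$ at both endpoints, and Lemma~\ref{gb}(b) gives $m_2\ge2$ at one of them. This contradicts the definition of $m$.

Thus each $\mathcal O_T$ is dense, and Theorem~\ref{conv} is proved.\hfill$\square$

\section{Appendix}

The first two statements adapt arguments from \cite{NSZ}.

\begin{prop}\label{pq}
Let $q$ satisfy \eqref{psi} and $\bar q=0$. Then, as $\zeta\to\infty$ in the half-plane $\Im\zeta\ge0$,
$$
\hat q_0(\zeta)=\frac{iq_0}\zeta+o(|\zeta|^{-1})+Z'(\zeta),
$$
where $Z$ is entire and $Z(\zeta)=o(1)$. In any sector $\Im\zeta\ge c|\zeta|$ we also have $Z'(\zeta)=o(|\zeta|^{-1})$. The same holds for $\hat q_1$ and $q_1$.
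\end{prop}

\begin{proof}
The function $\psi_0$ is locally absolutely continuous on $(0,1]$ and has bounded variation, so $\psi_0'\in L^1$. Also $\psi_0(1)=0$ and $q=\psi_0+x\psi_0'$. Integration by parts and the Riemann--Lebesgue lemma give $\int_0^1\psi_0e^{i\zeta x}dx=iq_0/\zeta+o(|\zeta|^{-1})$. The remaining part $\int_0^1x\psi_0'e^{i\zeta x}dx$ is the derivative of $Z(\zeta)=-i\int_0^1\psi_0'e^{i\zeta x}dx=o(1)$. In a sector, $|\zeta xe^{i\zeta x}|$ is bounded and tends to zero for each $x$, so dominated convergence applies.
\end{proof}

\begin{prop}\label{pint}
Let $k\in\mathbb R$ and $\omega\ne0$. The integral of $R^k|e^{iz\omega}|\,|dz|$ over the part of the circle $|z|=R$ where $R^k|e^{iz\omega}|\le1$ is bounded as $R\to\infty$.
\end{prop}

\begin{proof}
After a rotation the integrand is $e^u$ with $u=k\log R+|\omega|R\cos\phi$. For large $R$, the points with $\cos\phi>1/2$ are excluded, and those with $\cos\phi<-1/2$ give an exponentially small contribution. On the two remaining intervals $|dz|\le C|du|$, and $\int_{-\infty}^0e^udu=1$.
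\end{proof}

\begin{prop}\label{peven}
Let $F$ be analytic in $\mathbb C\setminus\mathbb R$ and continuous up to $\mathbb R\setminus\{0\}$ from either side. Suppose that $F(\mu)=o(|\mu|^{-1})$ at zero, that $F$ grows at most polynomially, and that $F\to0$ along the imaginary axis. If $\oint_{|\mu|=t}F\,d\mu=0$ for all $t>0$, then $F$ is even. If in addition $F$ has no jump on the negative half-line, then $F\equiv0$.
\end{prop}

\begin{proof}
Differentiating the integral with respect to $t$, we get
$$
F(t-i0)-F(-t+i0)=F(t+i0)-F(-t-i0).
$$
So $F(\mu)-F(-\mu)$ has no jump on $\mathbb R\setminus\{0\}$, and its singularity at zero is removable. It is an entire function of polynomial growth that tends to zero along a ray. Hence it vanishes. Under the additional assumption the even function $F$ has no jump at all, and the same argument applies to $F$ itself.
\end{proof}

\begin{thebibliography}{99}

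\bibitem{BDT}
R. Beals, P. Deift, C. Tomei, {\em Direct and inverse scattering on the line}, Math. Surveys and Monographs, V.28, AMS, 1988.

\bibitem{GT}
H.N. Gabow, R.E. Tarjan, {\em Efficient algorithms for a family of matroid intersection problems}, J. Algorithms, {\bf 5} (1984), 80--131.

\bibitem{GN1}
E.D. Galkovskii, A.I. Nazarov, {\em A general trace formula for the differential operator on a segment with the last coefficient perturbed by a finite signed measure}, Algebra i Analiz, {\bf 30} (2018), N3, 30--54 (Russian). English transl.: St. Petersburg Math. J., {\bf 30} (2019), N3, 411--427; arXiv:1612.02410.

\bibitem{GN2}
E.D. Galkovskii, A.I. Nazarov, {\em A trace formula for higher order ordinary differential operators}, Sbornik: Mathematics, {\bf 212} (2021), N5, 676--697; arXiv:1905.08558.

\bibitem{GL}
I.M. Gelfand, B.M. Levitan, {\em On a simple identity for the eigenvalues of a second-order differential operator}, DAN SSSR, {\bf 88} (1953), 593--596 (Russian).

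\bibitem{Kh}
A.P. Khromov, {\em Expansion in eigenfunctions of ordinary linear differential operators with irregular decomposing boundary conditions}, Mat. Sbornik, {\bf 70(112)} (1966), N3, 310--329 (Russian).

\bibitem{LL}
P. Lang, J. Locker, {\em Spectral theory of two-point differential operators determined by $-D^2$. I}, J. Math. Anal. Appl., {\bf 141} (1989), 538--558.

\bibitem{LS}
V.B. Lidskii, V.A. Sadovnichii, {\em Regularized sums of zeros of a class of entire functions}, Funct. Anal. Appl., {\bf 1} (1967), N2, 133--139.

\bibitem{Ma}
A. Makin, {\em Regularized trace of the Sturm--Liouville operator with irregular boundary conditions}, Electron. J. Differential Equations, {\bf 2009} (2009), N27, 1--8.

\bibitem{Na}
M.A. Naimark, {\em Linear differential operators}, ed.~2, Moscow, Nauka, 1969 (Russian). English transl. of the first ed.: Part I, Harrap, 1967.

\bibitem{NSZ}
A.I. Nazarov, D.M. Stolyarov, P.B. Zatitskiy, {\em The Tamarkin equiconvergence theorem and a first-order trace formula for regular differential operators revisited}, J. Spectral Theory, {\bf 4} (2014), N2, 365--389; arXiv:1210.8097.

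\bibitem{SP}
V.A. Sadovnichii, V.E. Podolskii, {\em Traces of operators}, Russian Math. Surveys, {\bf 61} (2006), N5, 885--953.

\bibitem{SS}
A.M. Savchuk, A.A. Shkalikov, {\em Trace formula for Sturm--Liouville operators with singular potentials}, Math. Notes, {\bf 69} (2001), N3, 387--400.

\bibitem{Sh}
R.F. Shevchenko, {\em On the trace of a differential operator}, DAN SSSR, {\bf 164} (1965), N1, 62--65 (Russian). English transl.: Soviet Math. Dokl., {\bf 6} (1965), 1183--1186.

\bibitem{Shk}
A.A. Shkalikov, {\em The completeness of eigenfunctions and associated functions of an ordinary differential operator with irregular-separated boundary conditions}, Funct. Anal. Appl., {\bf 10} (1976), N4, 305--316.

\end{thebibliography}
\end{document}
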